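\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The negative answer to Reich's problem]{A short proof of the negative answer to Reich's fixed point problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive all the properties of Nguyen's counterexample to Reich's problem from one distance formula. We also show that the multi-valued power $z_n^{n+1}=x_n^n$, on sequences in the unit circle that tend to $-1$, has the same properties.
\end{abstract}

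\maketitle

\section{Introduction and Preliminaries}

For a metric space $(X,d)$, write $CB(X)$ for the family of its nonempty closed bounded subsets and $K(X)$ for the family of its nonempty compact subsets. We put $\dist(u,A)=\inf_{a\in A}d(u,a)$ and equip $CB(X)$ with the Hausdorff metric
$$H(A,B)=\max\Big\{\sup_{a\in A}\dist(a,B),\ \sup_{b\in B}\dist(b,A)\Big\}.$$

Our starting point is a theorem of Reich from 1972.

\begin{theorem}[\cite{R72}]\label{Reich}
Suppose that $\kappa:(0,\infty)\to[0,1)$ satisfies
\begin{equation}\label{R1}
\limsup_{s\to t^+}\kappa(s)<1\quad\text{for every } t>0.
\end{equation}
If $(X,d)$ is complete and $T:X\to K(X)$ satisfies
\begin{equation}\label{R2}
H(T(x),T(y))\le\kappa(d(x,y))\,d(x,y)\quad\text{whenever } x\ne y,
\end{equation}
then $x\in T(x)$ for some $x\in X$.
\end{theorem}

Two years later Reich asked whether the values need to be compact.

\begin{ques}[\cite{R74}]\label{QR}
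Does Theorem \ref{Reich} remain true with $CB(X)$ in place of $K(X)$?
\end{ques}

The answer is affirmative under various extra hypotheses. Mizoguchi and Takahashi \cite{MT89} showed in 1989 that it suffices to require \eqref{R1} at $t=0$ as well. In 1996, Daffer, Kaneko and Li \cite{DKL96} treated functions with $\kappa(t)\le1-at^\sigma$ near zero, where $a>0$ and $0<\sigma<1$. Other sufficient conditions are due to Chen \cite{C96} and Semenov \cite{S02}. Jachymski raised a variant of the problem, which we take from \cite[Question 1.2]{N26}.

\begin{ques}\label{QJ}
Let $\varphi:[0,\infty)\to[0,\infty)$ be increasing and right continuous, with $\varphi(t)<t$ for $t>0$. If $X$ is complete, must every $T:X\to CB(X)$ satisfying $H(T(x),T(y))\le\varphi(d(x,y))$ for all $x,y$ have a fixed point?
\end{ques}

In October 2026, Nguyen \cite{N26} answered both questions in the negative by means of a mapping on the unit ball of $c_0$. His paper also contains a fuller history. His proof first computes, by cases, the exact Hausdorff distance between two sets obtained from $[-1,1]$ by deleting an interval. It then makes three separate constructions of points of $T(x)$: one for nonemptiness, one for the contraction estimate, and one for $\dist(x,T(x))$.

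We prove his theorem in full, for the same space and the same mapping, by computing $\dist(u,T(x))$ for an \emph{arbitrary} point $u$. This replaces the three constructions by one and makes the Hausdorff distance lemma unnecessary, since the contraction estimate now comes from the triangle inequality. The example is Nguyen's. So are the coordinatewise choice of nearest points, which he uses for the contraction estimate, and the case $u=x$ of our formula.

We then move his example from the interval to the circle, keeping his weights $n$ and $n+1$. There the deleted intervals disappear and the values of the mapping are rotations of one another. This gives a second proof of the negative answer, only a few lines long. We do not know of an earlier appearance of this variant. Neither proof uses any of the results cited above.

\section{The counterexample}

Let $X$ be the closed unit ball of the real space $c_0$, with $d(x,y)=\|x-y\|_\infty$, and let $e_1,e_2,\dots$ be the standard unit vectors. Nguyen's mapping is
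\begin{equation}\label{DefT}
T(x)=\{z\in X:\ |(n+1)z_n-nx_n|\ge1\ \text{ for all } n\ge1\},\qquad x\in X.
\end{equation}
We begin with the distance formula.

\begin{lemma}\label{Lem}
For any $u,x\in X$ there is $v\in T(x)$ such that, for all $n\ge1$,
$$|u_n-v_n|=\delta_n(u,x):=\frac{\max\{0,\ 1-|(n+1)u_n-nx_n|\}}{n+1}.$$
Moreover, $\dist(u,T(x))=\sup_n\delta_n(u,x)$.
\end{lemma}

\begin{proof}
The $n$th condition in \eqref{DefT} says that $z_n$ lies outside the open interval with endpoints $(nx_n\pm1)/(n+1)$. The distance from $u_n$ to the complement of this interval is $\delta_n(u,x)$, so $d(u,z)\ge\sup_n\delta_n(u,x)$ for all $z\in T(x)$. Let $v_n$ be a point of the complement nearest to $u_n$. It is either $u_n$ or an endpoint, so $|v_n|\le1$. Also $v_n\to0$, because $|u_n-v_n|\le1/(n+1)$. Thus $v\in T(x)$, and $v$ attains the lower bound.
\end{proof}

We shall also use the inequality
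\begin{equation}\label{Min}
\frac{\min\{1,nt\}}{n+1}\le\frac{t}{1+t}\qquad(n\ge1,\ t\ge0),
\end{equation}
which holds because $(1+t)\min\{1,nt\}\le nt+t$. Here is the main theorem.

\begin{theorem}[{\cite[Theorem 2.1]{N26}}]\label{Main}
The space $X$ and the mapping $T$ have the following properties.
\begin{itemize}
\item[(i)] $X$ is complete.
\item[(ii)] Every value of $T$ belongs to $CB(X)$.
\item[(iii)] No value of $T$ is compact.
\item[(iv)] $H(T(x),T(y))\le\dfrac{d(x,y)}{1+d(x,y)}$ for all $x,y\in X$.
\item[(v)] The function $x\mapsto\dist(x,T(x))$ has infimum zero on $X$, but has positive infimum on every nonempty $A\subset X$ with $\diam A<1$.
\item[(vi)] $T$ has no fixed point.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The ball $X$ is closed in the Banach space $c_0$.

(ii) The set $T(x)$ is nonempty by Lemma \ref{Lem}, closed because each condition in \eqref{DefT} is closed, and bounded because $X$ is.

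(iii) Lemma \ref{Lem} with $u=e_k$ gives $v^{(k)}\in T(x)$ with $|v^{(k)}_k|\ge1/2$. The limit $z$ of a convergent subsequence would satisfy $|z_k|\ge1/4$ for infinitely many $k$, which is impossible in $c_0$.

(iv) Put $t=d(x,y)$ and let $u\in T(y)$. Then
$$|(n+1)u_n-nx_n|\ge|(n+1)u_n-ny_n|-nt\ge1-nt,$$
so $\delta_n(u,x)\le\min\{1,nt\}/(n+1)$ for all $n$. By Lemma \ref{Lem} and \eqref{Min}, we get $\dist(u,T(x))\le t/(1+t)$. Symmetry in $x$ and $y$ gives (iv).

(v) For $u=x$, Lemma \ref{Lem} reads
$$\dist(x,T(x))=\sup_n\frac{1-|x_n|}{n+1}.$$
At $x=e_1+\dots+e_k$ this equals $1/(k+2)$, so the infimum on $X$ is zero. If $a\in A$ and $r=\diam A<1$, fix $n$ with $|a_n|<1-r$. Every $x\in A$ has $|x_n|\le|a_n|+r$, so the infimum on $A$ is at least $(1-r-|a_n|)/(n+1)>0$.

(vi) By \eqref{DefT}, $x\in T(x)$ would force $|x_n|\ge1$ for all $n$, whereas $x_n\to0$.
\end{proof}

We turn to the variant on the unit circle $\mathbb T\subset\mathbb C$. Let $\rho$ be the arc length metric on $\mathbb T$ divided by $\pi$. Thus $\rho(a,ae^{i\pi\theta})=|\theta|$ for $|\theta|\le1$, and
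$$\rho(a^m,b^m)\le\min\{1,\ m\rho(a,b)\}\qquad(a,b\in\mathbb T,\ m=1,2,\dots).$$

\begin{theorem}\label{Circle}
Let $Y$ be the set of sequences in $\mathbb T$ that converge to $-1$, with the metric $d(x,y)=\sup_n\rho(x_n,y_n)$, and let
$$S(x)=\{z\in Y:\ z_n^{\,n+1}=x_n^{\,n}\ \text{ for all } n\ge1\},\qquad x\in Y.$$
Then (i)--(vi) hold with $Y$ and $S$ in place of $X$ and $T$.
\end{theorem}

\begin{proof}
A uniform limit of sequences tending to $-1$ tends to $-1$, so $Y$ is complete. Each $S(x)$ is closed and bounded. Given $u,x\in Y$, define $\theta_n\in(-1,1]$ and $v_n\in\mathbb T$ by
\begin{equation}\label{Rot}
x_n^{\,n}=u_n^{\,n+1}e^{i\pi\theta_n},\qquad v_n=u_ne^{i\pi\theta_n/(n+1)}.
\end{equation}
Then $v_n\to-1$ and $v_n^{\,n+1}=x_n^{\,n}$, so $v\in S(x)$. If $u\in S(y)$, then
$$|\theta_n|=\rho(x_n^{\,n},y_n^{\,n})\le\min\{1,\ n\,d(x,y)\},$$
and \eqref{Min} gives $d(u,v)\le d(x,y)/(1+d(x,y))$. A fixed point would satisfy $x_n^{\,n+1}=x_n^{\,n}$, that is, $x_n=1$ for all $n$, and this sequence is not in $Y$. This proves (i), (ii), (iv) and (vi), which is all that Questions \ref{QR} and \ref{QJ} require.

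For (iii), apply \eqref{Rot} with $u_k=1$ and $u_n=-1$ for $n\ne k$. The resulting points $v^{(k)}\in S(x)$ satisfy $\rho(v^{(k)}_k,-1)\ge1/2$, so they have no subsequence converging in $Y$.

For (v), note that every $z\in S(x)$ satisfies
$$\rho(x_n,1)=\rho(x_n^{\,n+1},z_n^{\,n+1})\le(n+1)\,d(x,z).$$
Together with \eqref{Rot} for $u=x$, this gives
$$\dist(x,S(x))=\sup_n\frac{\rho(x_n,1)}{n+1}.$$
The right side is $1/(k+2)$ when $x_n=1$ for $n\le k$ and $x_n=-1$ for $n>k$. On a set of diameter $r<1$ containing a point $a$, it is at least $(\rho(a_n,1)-r)/(n+1)$ for each $n$. This bound is positive for large $n$, since $\rho(a_n,1)\to1$.
\end{proof}

\begin{remark}
When $u\in S(y)$, the angles in \eqref{Rot} depend only on $x$ and $y$. Hence a single coordinatewise rotation carries $S(y)$ onto $S(x)$, and (iv) is just a bound on its size. To see the link with Nguyen's mapping, read \eqref{DefT} in $\mathbb R/2\mathbb Z$, with $|s|$ the distance from $s$ to $0$. The inequality $|s|\ge1$ then becomes the equation $s=1$, and the substitution $s\mapsto-e^{i\pi s}$ produces $Y$ and $S$.
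\end{remark}

Either theorem settles the two questions.

\begin{corollary}[\cite{N26}]
Questions \ref{QR} and \ref{QJ} have negative answers.
\end{corollary}

\begin{proof}
The function $\kappa(t)=1/(1+t)$ maps $(0,\infty)$ continuously into $(0,1)$, so it satisfies \eqref{R1}. The function $\varphi(t)=t/(1+t)$ is continuous and increasing, and $\varphi(t)<t$ for $t>0$. Now apply (i), (ii), (iv) and (vi).
\end{proof}

\begin{thebibliography}{9}

\bibitem{C96} Y.-Q. Chen, On a fixed point problem of Reich, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3085--3088.

\bibitem{DKL96} P. Z. Daffer, H. Kaneko and W. Li, On a conjecture of S. Reich, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3159--3162.

\bibitem{MT89} N. Mizoguchi and W. Takahashi, Fixed point theorems for multivalued mappings on complete metric spaces, \emph{J. Math. Anal. Appl.} 141 (1989), 177--188.

\bibitem{N26} L. V. Nguyen, A counterexample to Reich's fixed point problem, arXiv preprint, October 2026.

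\bibitem{R72} S. Reich, Fixed points of contractive functions, \emph{Boll. Un. Mat. Ital.} (4) 5 (1972), 26--42.

\bibitem{R74} S. Reich, Some fixed point problems, \emph{Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat.} (8) 57 (1974), 194--198.

\bibitem{S02} P. V. Semenov, Fixed points of multivalued contractions, \emph{Funct. Anal. Appl.} 36 (2002), 159--161.

\end{thebibliography}

\end{document}
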